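\documentclass[aps,showpacs,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Can One Measure the Antineutrino Content of a $\tau-$Neutrino Beam\\
from Its Neutral-Current Events Alone?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pacs{12.15.Mm,25.30.Pt,13.15.+g}

\begin{abstract}
A way to measure the neutrino--antineutrino asymmetry $h$ of a
$\tau-$neutrino beam below the $\tau-$production threshold is derived. Unlike
earlier proposals, it requires no flux, no reference beam and no computed
cross section. We first find all the beams that lead to the same neutral
current pion production events, and obtain an optimal lower bound on $|h|$.
We then point out that the soft pion theorem, with the empirical nucleon form
factors, forces one helicity amplitude for $n\pi^+$ production at threshold
to vanish near $Q^2=0.2$ GeV$^2$. The analyzing power is exactly one at the
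zero, so that $h$ is the extreme value of a ratio measured with hadron momenta
only. The position of the zero is not needed. If the spin of the final baryon
is analyzed, all dynamical input can be dropped. For generic amplitudes and
arbitrary spectra, one polarization component fixes $h(E)$ up to a global
sign, and three components fix the sign as well. In the $K^+\Lambda$ channel
the latter are provided by the $\Lambda$ decay.
\end{abstract}

\maketitle

\section{Introduction}

A $\tau-$neutrino of less than about 3.5 GeV cannot produce its charged
partner off a nucleon. Whatever is to be learnt about the lepton number of
such a beam must come from neutral--current (NC) events. In general the beam
is a mixture, with fluxes $\Phi_\nu(E)$ and $\Phi_{\bar\nu}(E)$, and the
quantity of interest is\footnote{In the Standard Model, if other active
flavors are present, the fluxes are to be summed over them.}
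\begin{equation}
h(E)=\frac{\Phi_\nu(E)-\Phi_{\bar\nu}(E)}{\Phi_\nu(E)+\Phi_{\bar\nu}(E)} .
\end{equation}

Jachowicz {\it et al.}~\cite{JVRH04} proposed to separate the cases $h=\pm1$
by means of the polarization of ejected nucleons. Hern\'andez, Nieves and
Valverde~\cite{HNV} showed that NC pion production off the nucleon does this
without any spin measurement. In their chiral model~\cite{HNV07} the two total
cross sections differ by a factor of about two, and the asymmetry with respect
to the lepton plane is at most of order $10^{-2}$. The pion angular
distributions were later compared among models~\cite{Sob18}, the low energy
cross sections were computed in chiral perturbation theory~\cite{Yao19}, and
Graczyk and Kowal~\cite{GK23} proposed target spin asymmetries as a further
signature. All these signatures have to be compared with the response expected
for each species. That response is taken from a model or, assuming lepton
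universality, from a reference beam of known composition. To use the total
cross section one needs the absolute flux in addition.

In this letter we show that the events themselves fix $h$. There are three
results.
\begin{enumerate}
\item With hadron momenta only, and no dynamical input, $h(E)$ is determined
up to a constant factor, and positivity gives an optimal lower bound on $|h|$,
Eq.~(\ref{eq:bound}).
\item The constant is fixed, sign included, by Eq.~(\ref{eq:main}). The only
dynamical input is qualitative: one of the two transverse threshold amplitudes
changes sign with $Q^2$ and the other does not. The soft pion theorem predicts
this.
\item With the baryon spin analyzed, $h(E)$ follows for generic amplitudes
from an exact identity, Eq.~(\ref{eq:spin}), whatever the vector and axial
couplings of the $\tau-$neutrino are.
\end{enumerate}
The first two apply if $h$ is known to be constant, which includes the pure
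beams of Ref.~\cite{HNV}, or if it is not a polynomial of degree $\le1$ in $E$.
The third has no such restriction.

Several ingredients are borrowed. The dependence of the cross section on the
lepton variables is standard~\cite{Pais71,Sob18}, and it underlies the
low energy transfer methods for measuring flux shapes with charged
currents~\cite{Duy19}. Positivity and rank conditions on spin observables are
also well known~\cite{DR71,Art09}. Points of unit analyzing power~\cite{PB71}
and identities among spin observables~\cite{Wis92} have long served as absolute
standards in nucleon polarimetry, and we carry both ideas over to neutrinos.
The threshold amplitudes go back to Refs.~\cite{VZ72,Adler75}. To our
knowledge, neither their zero nor the determination of $h$ has been discussed
before.

\section{Kinematics and event distributions}

We study the reaction
\begin{equation}
\nu(k)+p(p)\to\nu(k')+N(p')+\pi(k_\pi)
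\end{equation}
and its antineutrino counterpart, on a free unpolarized proton, for massless
neutrinos and to lowest order in the weak interaction. As in Ref.~\cite{HNV},
$\epsilon_{0123}=+1$, the $Z-$axis lies along $\vec q=\vec k-\vec k'$ and the
$Y-$axis along $\vec k\times\vec k'$. We call $Q^2=-q^2$, $W$ the $\pi N$
invariant mass, and $\theta,\phi$ the pion angles in the $\pi N$ rest frame.
Only the direction $\hat n$ of the beam is supposed to be known. The hadron
momenta give $q=p'+k_\pi-p$, and $k'^{\,2}=0$ then gives the Laboratory (LAB)
energy of each incoming neutrino, $E=Q^2/[2(\hat n\cdot\vec q-q^0)]$.

With LAB variables we define
\begin{equation}
c=\frac{2E-q^0}{|\vec q\,|}\ge1,\qquad s=\sqrt{c^2-1},\qquad
e_0^\mu=\frac{1}{Q}(|\vec q\,|,0,0,q^0).
\end{equation}
A boost along $Z$ takes $e_0$ to $(1,\vec0\,)$ and the lepton momenta to
$k,k'=\frac Q2(c,s,0,\pm1)$. In that frame one reads off
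\begin{equation}
L^{\mu\sigma}=k'^\mu k^\sigma+k'^\sigma k^\mu-g^{\mu\sigma}k\cdot k'
+{\rm i}\epsilon^{\mu\sigma\alpha\beta}k'_\alpha k_\beta
=\frac{Q^2}{2}\,\ell^\mu\ell^{\sigma*},\qquad
\ell=s\,e_0+c\,e_x-{\rm i}\,e_y ,
\end{equation}
with $\ell\to\ell^*$ for antineutrinos. Let
$e_1=\cos\phi\,e_x+\sin\phi\,e_y$, $e_2=-\sin\phi\,e_x+\cos\phi\,e_y$, and
\begin{equation}
J_i=e_i^\mu\,\langle N\pi|j^{\rm nc}_\mu(0)|p\rangle,\qquad i=0,1,2 .
\end{equation}
The $J_i$ are $2\times2$ matrices in the final and initial spins. We attach the
spin axes to the hadron plane, so that the $J_i$ depend on $Q^2$, $W$ and
$\theta$, but not on $E$ or $\phi$. The neutrino amplitude is proportional to
\begin{equation}
sJ_0+\frac{c+1}{2}\,e^{-{\rm i}\phi}(J_1-{\rm i}J_2)
+\frac{c-1}{2}\,e^{{\rm i}\phi}(J_1+{\rm i}J_2), \label{eq:amp}
\end{equation}
and the antineutrino one is obtained by exchanging $c+1$ and $c-1$.

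The hadronic information is contained in the positive semidefinite
$3\times3$ matrix
\begin{equation}
H_{ij}=\frac12{\rm Tr}\,(J_iJ_j^\dagger)=R_{ij}-{\rm i}\,\epsilon_{ijl}\,b_l ,
\label{eq:H}
\end{equation}
with $R$ real and symmetric, $b$ real and $\epsilon_{012}=1$. If the final
baryon is projected on a spinor $\chi$, independent of $E$ and $\phi$, then $H$
is replaced by $H^\chi_{ij}=\frac12\chi^\dagger J_iJ_j^\dagger\chi$.

In the basis $e_i$ we have $\ell=u-{\rm i}v$, with
$u=(s,c\cos\phi,-c\sin\phi)$ and $v=(0,\sin\phi,\cos\phi)$. Hence
$\ell_i\ell_j^*H_{ij}=u^TRu+v^TRv+2\,b\cdot(u\times v)$, where
$u\times v=(c,-s\cos\phi,s\sin\phi)$. Only the last term changes sign for
antineutrinos. The flux and phase space factors amount to $E^{-2}$ times a
function of $Q^2$ and $W$~\cite{Sob18}. We omit this function, which cancels
in all the ratios below. With $\Sigma=(\Phi_\nu+\Phi_{\bar\nu})/E^2$ and
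$T=(R_{11}+R_{22})/2$, the events are distributed as
\begin{eqnarray}
\frac{dN}{dE\,dQ^2\,dW\,d\Omega}&=&\Sigma(E)\,\Big\{s^2R_{00}+(c^2+1)T+2hc\,b_0
\nonumber\\
&+&2s\,(cR_{01}-hb_1)\cos\phi-2s\,(cR_{02}-hb_2)\sin\phi\nonumber\\
&+&\frac{s^2}{2}(R_{11}-R_{22})\cos2\phi-s^2R_{12}\sin2\phi\Big\}.
\label{eq:events}
\end{eqnarray}
The terms in $b_0$, $b_1$ and $b_2$ correspond to $A_a$, $B_a$ and $D_a$ of
Ref.~\cite{HNV}. We take the left hand side as known and regard $\Sigma$, $h$,
$R$ and $b$ all as unknown. Any choice of them that reproduces the events will
be called a solution.

\section{Neutrino-antineutrino content of the beam}

A single energy is not enough, even if the final spin is measured. At fixed
$E$, $Q^2$, $W$ and $0<\theta<\pi$, the unnormalized spin density matrix of
the baryon is a positive semidefinite trigonometric polynomial of degree two in
$\phi$. By the matrix Fej\'er--Riesz theorem~\cite{Ros68}, any such polynomial
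equals $PP^\dagger$ for some
$P=P_{-}e^{-{\rm i}\phi}+P_0+P_{+}e^{{\rm i}\phi}$. For $c>1$ one can choose
the $J_i$ so that $P$ is the neutrino amplitude of Eq.~(\ref{eq:amp}), and one
can also choose them so that it is the antineutrino amplitude.

We therefore let $E$ run over an interval where $\Sigma>0$, and use hadronic
kinematics accessible throughout that interval. The $2\phi$ terms of
Eq.~(\ref{eq:events}) do not contain $h$, so they give the shape of
$\Sigma(E)$. Its normalization can be traded for that of $H$ and plays no role.
In Appendix~\ref{app:amb} we prove, under the non-vanishing conditions listed
there, that at given $Q^2$ and $W$ any other solution is related to the true
one by
\begin{equation}
h=\lambda h'+\xi c,\qquad b'=\lambda b,\qquad R'=R+\xi K,\qquad
K=\begin{pmatrix} b_0&-b_1&-b_2\\ -b_1&b_0&0\\ -b_2&0&b_0\end{pmatrix},
\label{eq:amb}
\end{equation}
with real $\lambda\ne0$ and $\xi$ that do not depend on $E$, $\theta$ or
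$\chi$. We also prove that $\xi=0$, with the same $\lambda$ for all $Q^2$ and
$W$, if $h$ is known to be constant or is not a polynomial of degree $\le1$ in
$E$. We assume one of these two cases until Subsection~\ref{sec:spin}.

The events then give $R$ and the product $h(E)\,b$, up to a common
normalization. In particular the ratios
\begin{equation}
{\cal A}=\frac{h\,b_0}{T},\qquad {\cal K}=|h|\,\kappa,\qquad
\kappa^2=\frac{b^TR\,b}{\det R}, \label{eq:ratios}
\end{equation}
are the same for all solutions. For constant $h$ the first one is especially
simple. The $\phi-$integrated rate divided by $\Sigma$ is a parabola,
$\alpha_0+\alpha_1c+\alpha_2c^2$, and
\begin{equation}
{\cal A}=\frac{\alpha_1}{\alpha_0+\alpha_2}.
\end{equation}

From Eq.~(\ref{eq:H}) we have $\det H=\det R-b^TR\,b$. Positivity of $H$
implies $\kappa\le1$ wherever $\det R\neq0$, and thus
\begin{equation}
|h(E)|\ \ge\ \sup_{Q^2,W,\theta}\ {\cal K}(E,Q^2,W,\theta). \label{eq:bound}
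\end{equation}
This bound is optimal. Indeed, for $b'=\lambda b$ the matrix
$R^{-1/2}H'R^{-1/2}$ has eigenvalues $1$ and $1\pm\lambda\kappa$. Hence $H'$ is
positive semidefinite whenever $|\lambda|\kappa\le1$, and it is then the Gram
matrix of three $2\times2$ matrices, as Eq.~(\ref{eq:H}) requires. Every
multiple of $h$ that obeys Eq.~(\ref{eq:bound}) and lies in $[-1,1]$ is
therefore allowed by positivity, with either sign. To go further we need a
configuration which is known to saturate the bound.

\subsection{Absolute calibration from a zero of the threshold amplitude}

Take the $n\pi^+$ channel in the limit $W\to M+m_\pi$, with $M$ the nucleon
mass, and neglect isospin breaking. Only the $s-$wave survives. By angular
momentum conservation, each of the matrices $J_1\pm{\rm i}J_2$ has a single
non-zero entry, $F_\pm(Q^2)$, and $T\mp b_0=|F_\pm|^2/4$. Watson's
theorem~\cite{Wat54} states that the phase of each isospin amplitude is the
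$\pi N$ phase shift, modulo $\pi$. The phase shifts vanish at threshold, so
that the $F_\pm$ are real once a constant phase is removed. Separating their
vector and axial parts, $F_\pm=F_V\mp F_A$, we have
\begin{equation}
{\cal A}_{\rm th}(E,Q^2)=h(E)\,\frac{F_-^2-F_+^2}{F_-^2+F_+^2}
=h(E)\,\frac{2F_VF_A}{F_V^2+F_A^2}. \label{eq:Ath}
\end{equation}
Suppose that $F_+$ changes sign in some range of $Q^2$ in which $F_-$ does not
vanish. Being real and continuous, $F_+$ has a zero in that range. The factor
that multiplies $h$ equals one at the zeros of $F_+$, and its modulus is
smaller than one elsewhere. It follows that
\begin{equation}
h(E)={\cal A}_{\rm th}(E,Q_0^2),\qquad
\mbox{where $Q_0^2$ maximizes $|{\cal A}_{\rm th}|$ in that range.}
\label{eq:main}
\end{equation}
No hadronic quantity appears in this formula, and $Q_0^2$ is read from the
data.

The sign change is a prediction of chiral symmetry. For $m_\pi\to0$, and
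neglecting strange form factors, the soft pion theorem gives, up to a common
constant (Appendix~\ref{app:soft}),
\begin{eqnarray}
F_V&=&\sqrt{1+\eta}\,\Big[g_VG_A+\frac{\eta}{1+2\eta}\,g_A\widetilde G_M^n\Big],
\label{eq:FV}\\
F_A&=&\sqrt{\eta}\,\Big[G_M^V-\frac{1+\eta}{1+2\eta}\,g_AG_A\Big].
\label{eq:FA}
\end{eqnarray}
Here $\eta=Q^2/4M^2$, $g_V=1-2\sin^2\theta_W=0.538$, $G_A$ is the axial form
factor, $g_A=G_A(0)=1.27$, $G_M^V=G_M^p-G_M^n$ and
$\widetilde G_M^n=-G_M^V-4\sin^2\theta_W\,G_M^n$.

At $Q^2=0$ we find $F_+=g_Vg_A>0$. For the magnetic form factors we use the
dipole $(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$, with $G_M^V(0)=4.706$ and
$G_M^n(0)=-1.913$. At $Q^2=0.5$ GeV$^2$ this leads to
\begin{equation}
F_V=0.575\,G_A-0.152,\qquad F_A=0.610-0.425\,G_A,\qquad F_+=G_A-0.76 .
\end{equation}
Thus $F_+$ changes sign provided that $G_A(0.5\,{\rm GeV}^2)<0.76$. For a dipole
this means an axial mass $M_A<1.3$ GeV, whereas the traditional determinations
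give $M_A\approx1.0$ GeV~\cite{BEM02}. Since lattice results favor a harder
form factor~\cite{MWW22}, Table~\ref{tab:th} includes $M_A=1.2$ GeV as well.
In both cases $F_V$ and $F_A$ are positive for $0<Q^2\le0.5$ GeV$^2$, so $F_-$
does not vanish. The zero lies at $Q_0^2\approx0.15$ and $0.23$ GeV$^2$,
respectively. The whole range is accessible for $E>0.62$ GeV.

\begin{table}[tbh]
\begin{tabular}{l|ccccc}
\hline
$Q^2$ [GeV$^2$] & ~0.05~ & ~0.10~ & ~0.20~ & ~0.30~ & ~0.50~\\
\hline
$F_A/F_V$ \ ($M_A=1.0$ GeV) & 0.55 & 0.79 & 1.16 & 1.49 & 2.14\\
${\cal A}_{\rm th}/h$ & 0.843 & 0.973 & 0.989 & 0.925 & 0.767\\
\hline
$F_A/F_V$ \ ($M_A=1.2$ GeV) & 0.52 & 0.72 & 0.95 & 1.09 & 1.25\\
${\cal A}_{\rm th}/h$ & 0.821 & 0.947 & 0.999 & 0.996 & 0.976\\
\hline
\end{tabular}
\caption{\footnotesize Values of Eqs.~(\ref{eq:Ath}), (\ref{eq:FV})
and~(\ref{eq:FA}) for dipole form factors.}\label{tab:th}
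\end{table}

The origin of the zero is easy to see. The emission of a soft charged pion
interchanges the vector and axial currents. The small coupling $g_V$ then
multiplies $G_A$, while the large isovector magnetic moment enters unsuppressed,
and the two terms cancel already at low $Q^2$. In NC elastic scattering off the
proton it is the magnetic term that is suppressed, and there is no zero in this
range.

Pion mass and strangeness corrections leave $F_\pm$ real. As long as they
preserve the above signs, they shift $Q_0^2$ and Eq.~(\ref{eq:main}) remains
exact. We have not proved that the signs are preserved at the physical pion
mass. We expect it because the corrections are governed by
$m_\pi/M\approx0.15$. At $Q^2=0$, for instance, the leading correction is
$F_A=(m_\pi/2M)\,[G_M^V(0)-g_A^2]=0.23$~\cite{BKM94}, which is well below
$F_V=0.68$. Moreover, a failure would affect the result only at second order.
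If $F_A/F_V$ stayed positive but reached a maximum $\rho<1$,
Eq.~(\ref{eq:main}) would give the right sign and underestimate $|h|$ by the
fraction $(1-\rho)^2/(1+\rho^2)$, which is 2.4\% for $\rho=0.8$. The small
imaginary part that isospin breaking gives to $F_+$ also enters squared.

Above threshold, rescattering and $p-$waves add to $J_1+{\rm i}J_2$ terms of
first order in the pion momentum in the $\pi N$ rest frame. At $Q_0^2$ we
therefore have ${\cal A}/h=1-O(W-M-m_\pi)$, which fixes the form of the
extrapolation. The pion angles may be integrated over in this step.

\subsection{Absolute calibration from the baryon polarization}
\label{sec:spin}

We now allow for an arbitrary $h(E)$. No use will be made of chiral symmetry,
isospin, time reversal or the values of the vector and axial couplings.

The proton has only two spin states. Hence $H^\chi=\frac12UU^\dagger$, where $U$
is the $3\times2$ matrix with rows $\chi^\dagger J_i$, and $\det H^\chi=0$. The
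bound is thus saturated at every point where $\det R^\chi\ne0$,
\begin{equation}
h^2=\frac{(h\,b^\chi)^T\,R^\chi\,(h\,b^\chi)}{\det R^\chi}. \label{eq:spin}
\end{equation}
When $\xi=0$ the right hand side is measured, and one polarization component
suffices for it.

The same identity removes $\xi$. A second solution must have a vanishing
determinant too, and by Eq.~(\ref{eq:amb}) this means (we omit the label
$\chi$)
\begin{equation}
\det(R+\xi K)=\lambda^2\,b^T(R+\xi K)\,b . \label{eq:det}
\end{equation}
Write $\det(R+\xi K)=d_0+\xi d_1+\xi^2d_2+\xi^3d_3$. We know that
$b^TR\,b=d_0$, and direct evaluation gives
$b^TK\,b=b_0(b_0^2-b_1^2-b_2^2)=\det K=d_3$. Then Eq.~(\ref{eq:det}) reads
\begin{equation}
(1-\lambda^2)\,d_0+\xi\,d_1+\xi^2d_2+\xi\,(\xi^2-\lambda^2)\,d_3=0
\qquad\mbox{for all }\theta . \label{eq:di}
\end{equation}
If the four functions $d_n(\theta)$ are linearly independent, we conclude that
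$\xi=0$ and $\lambda=\pm1$. In Appendix~\ref{app:gen} we show that they are
independent for generic amplitudes. Whether Eq.~(\ref{eq:di}) has other roots
can in any case be checked on the solution found. Both spectra are then fixed,
up to a common normalization and to their interchange.

The interchange, $\lambda=-1$, transposes every $H^\chi$. A rescattering
polarimeter cannot exclude it, since it sees only the polarization transverse
to the baryon momentum. Indeed, with the spin quantized along that momentum, the
amplitudes $J_i'=\sigma_xJ_i^*\sigma_x$ give $H'^\chi=(H^\chi)^T$ for every
transverse $\chi$, because $\sigma_x\chi^*$ then equals $\chi$ up to a phase.
One must in that case supply one sign, for instance that of the difference
between the total cross sections in Ref.~\cite{HNV}.

With all three components the interchange is excluded, provided that the
unpolarized matrix has $\det H\ne0$ at some point. Let $U$ and $V$ be the
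$3\times2$ matrices for spin up and down, so that
$H=\frac12(UU^\dagger+VV^\dagger)$. Since $H$ has rank three, one of them, say
$U$, has rank two. If some $U'$ and $V'$ gave $H'^\chi=(H^\chi)^T$ for all
$\chi$, we would have
\begin{equation}
U'U'^\dagger=(UU^\dagger)^T,\qquad V'U'^\dagger=(VU^\dagger)^T .
\end{equation}
Choose $x\ne0$ with $U^\dagger x=0$. The first relation implies
$U'^\dagger x^*=0$, and the second one then implies $UV^\dagger x=0$. As $U$ has
rank two, $V^\dagger x=0$. Thus $Hx=0$, which is a
contradiction\footnote{The exchange of neutrinos and antineutrinos is a partial
transposition of the $6\times6$ boson--baryon spin matrix. The argument is an
elementary case of the result of Ref.~\cite{HSTT}, which implies that a state
whose rank is smaller than that of one of its marginals has a non-positive
partial transpose.}.

Only the spins of the hadrons have entered this subsection. It therefore
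applies also to
\begin{equation}
\nu\,p\to\nu\,K^+\Lambda,\qquad \Lambda\to p\,\pi^- ,
\end{equation}
which opens at $E=0.91$ GeV, far below the $\tau-$threshold. The decay
distribution, $1+\alpha_\Lambda\vec P\cdot\hat p$, gives the full polarization
$\vec P$. Under the stated conditions, the momenta of three charged particles
produced off an unpolarized proton determine $h(E)$ and its sign, with the decay
parameter $\alpha_\Lambda$ as the only external quantity.

\subsection{Estimates from a $\Delta(1232)$ dominance model}

Most events lie in the $\Delta$ region. To see what they contribute, we take
the static $\Delta$ amplitude with Gamow--Teller and magnetic dipole couplings,
\begin{equation}
J_i\propto2\,\hat k_\pi\cdot\vec t_i-{\rm i}\,\vec\sigma\cdot(\hat k_\pi\times\vec t_i),
\qquad \vec t_0=\gamma\,\hat z,\quad
\vec t_1=\vec e_1-{\rm i}r\,\vec e_2,\quad \vec t_2=\vec e_2+{\rm i}r\,\vec e_1 .
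\label{eq:delta}
\end{equation}
The longitudinal coupling $\gamma\neq0$ and the vector to axial ratio $r$ are
real. In the static quark model
$r=g_VG_M^V(0)|\vec q\,|/(2Mg_A)\approx|\vec q\,|/M$.

For the spin along $\pm\vec e_2$ one has
$H^\chi\propto\psi\psi^\dagger+\varphi\varphi^\dagger$, with
$\psi_0=\gamma(2\cos\theta\pm{\rm i}\sin\theta)$,
$\psi_1=2\sin\theta\mp{\rm i}\cos\theta$, $\psi_2={\rm i}r\psi_1$ and
$\varphi=(0,-{\rm i}r,1)$. Setting $y=1+3\sin^2\theta$, we get
\begin{equation}
R^\chi=\begin{pmatrix}
\gamma^2(5-y)&\frac32\gamma\sin2\theta&\pm2\gamma r\\
\frac32\gamma\sin2\theta&y+r^2&0\\
\pm2\gamma r&0&1+r^2y\end{pmatrix},\qquad
b^\chi=\begin{pmatrix} r(1+y)\\ -\frac32\gamma r\sin2\theta\\ \mp2\gamma\end{pmatrix}.
\label{eq:Rdelta}
\end{equation}
The unpolarized case follows by dropping the entries with a double sign.

The flux monitor, $R_{11}-R_{22}=3(1-r^2)\sin^2\theta$, is of order one. So is
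$b_1$, but it is odd in $\cos\theta$, and this term drops out of the
$\theta-$integrated distributions of Ref.~\cite{HNV}. The conditions on $H$ in
Appendix~\ref{app:amb} are met for $r^2\neq0,1$. Without spin analysis we find
\begin{equation}
\kappa^2=1-\frac{4(1-r^2)^2}{(1+r^2y)\,[4+r^2(5-y)]},
\end{equation}
so that $\det H\ne0$ for $r^2\neq1$. At $\theta=\pi/2$ this gives
$\kappa=0.64$, $0.86$ and $0.96$ for $r=0.3$, $0.5$ and $0.7$. With $r=0.5$,
Eq.~(\ref{eq:bound}) alone would certify that the minority species in a pure
beam is below about 7\%. The model serves only to anticipate the strength of the
bound, whose validity does not depend on it.

Our results concern exactly known event distributions on free protons, and we
have made no study of statistical errors, backgrounds or resolution. The
threshold region and the $K^+\Lambda$ channel hold a small fraction of the
events, and the $n\pi^+$ channel requires measuring the neutron momentum. These
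samples are needed for one constant only, however, since for $\xi=0$ the energy
dependence of $\Sigma$ and $h$ comes from the $\Delta$ region.

\appendix

\section{Solutions with the same event distribution}
\label{app:amb}

We assume that
\begin{itemize}
\item[(a)] $R_{11}-R_{22}$ or $R_{12}$ is non-zero at some hadronic point;
\item[(b)] at the chosen $Q^2$ and $W$, $b_1$ or $b_2$ is non-zero for some
$\theta$;
\item[(c)] on the energy interval, $h$ is not a linear combination of $c$ and
$1/c$.
\end{itemize}
For a given $h\not\equiv0$, condition (c) fails for at most one value of $q^0$.
This is because the four functions $(2E-q^0_1)^{\pm1}$ and $(2E-q^0_2)^{\pm1}$
are linearly independent when $q_1^0\ne q_2^0$.

Let primes denote a second solution. By (a), the $2\phi$ terms of
Eq.~(\ref{eq:events}) make $\Sigma'/\Sigma$ constant, and we normalize it to one.
Then $R_{11}-R_{22}$ and $R_{12}$ are the same in both solutions. The other
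terms give
\begin{eqnarray}
cR_{0j}-hb_j&=&cR'_{0j}-h'b'_j,\qquad j=1,2, \label{eq:first}\\
s^2R_{00}+(c^2+1)T+2hc\,b_0&=&s^2R'_{00}+(c^2+1)T'+2h'c\,b'_0 . \label{eq:zeroth}
\end{eqnarray}
At a point where $b_j\ne0$, Eq.~(\ref{eq:first}) shows that
$h=\lambda h'+\xi c$. By (c), $\lambda\ne0$, and so $h'$ satisfies (c) too.
Hence $c$ and $h'$ are linearly independent functions of $E$, and so are $s^2$,
$c^2+1$ and $h'c$. We now insert $h=\lambda h'+\xi c$ in both equations, for any
$\theta$ and $\chi$, and use $2c^2=s^2+(c^2+1)$. Comparing coefficients,
\begin{equation}
b'=\lambda b,\qquad R'_{0j}=R_{0j}-\xi b_j,\qquad
R'_{00}=R_{00}+\xi b_0,\qquad T'=T+\xi b_0 ,
\end{equation}
which is Eq.~(\ref{eq:amb}). Conversely, this transformation leaves
Eq.~(\ref{eq:events}) unchanged.

If $h$ and $h'$ are both constant, then $\xi=0$. If $h$ is not a polynomial of
degree $\le1$ in $E$, take two points with different $q^0$ at which (b) and (c)
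hold. We have $h=\lambda_1h'+\xi_1c_1=\lambda_2h'+\xi_2c_2$. Were
$\lambda_1\ne\lambda_2$, then $h'$, and with it $h$, would be such a polynomial.
Thus $\lambda_1=\lambda_2$, and $\xi_1=\xi_2=0$ because $c_1$ and $c_2$ are not
proportional.

Once $h=\lambda h'$ is known, Eqs.~(\ref{eq:first}) and~(\ref{eq:zeroth}) give
$R'=R$ and $b'=\lambda b$ wherever (c) holds, and by continuity everywhere.
Condition (b) is not needed in this last step, which therefore covers the
threshold. Finally, if $h\equiv0$ the same two equations give $h'b'=0$ and
$R'=R$. The ratios of Eq.~(\ref{eq:ratios}) then vanish for all solutions, and
Eqs.~(\ref{eq:main}) and~(\ref{eq:spin}) correctly return $h=0$.

\section{Transverse amplitudes at threshold}
\label{app:soft}

Let $Q_5=\int d^3x\,\Psi_d^\dagger\gamma_5\Psi_u$. The soft pion
theorem~\cite{VZ72,Adler75} states that, up to a constant factor,
\begin{equation}
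\langle n\pi^+|j^\mu_{\rm nc}|p\rangle=\langle n|[Q_5,j^\mu_{\rm nc}]|p\rangle
+\langle n|j^\mu_{\rm nc}|n\rangle\,X_{\rm in}
-X_{\rm out}\,\langle p|j^\mu_{\rm nc}|p\rangle .
\end{equation}
The last two terms are the nucleon poles. In them
$X=g_A\,\vec\sigma\cdot\vec\beta$ is the $p\to n$ axial charge of a nucleon with
velocity $\vec\beta$ in the pion rest frame. At threshold $X_{\rm out}=0$, and the
initial nucleon moves along $-Z$ with
$\beta=2\sqrt{\eta(1+\eta)}/(1+2\eta)$. The isovector part of the current is
$\overline\Psi\gamma^\mu(g_V-\gamma_5)\tau_3\Psi$, and the isoscalar part commutes
with $Q_5$. Therefore
\begin{equation}
[Q_5,j_{\rm nc}^\mu]=2\,\overline\Psi_d\gamma^\mu(g_V\gamma_5-1)\Psi_u .
\end{equation}

Transverse components are unchanged by boosts along $Z$, and we evaluate them in
the nucleon Breit frame. There the vector and axial matrix elements are
${\rm i}\,\vec\sigma\times\vec q\;G_M$ and
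$2M\sqrt{1+\eta}\,\vec\sigma_\perp G_A$. We project on
$\vec e_1+{\rm i}m\,\vec e_2$, with $m=\pm1$, and remove the common factor
$2M(\sigma_1+{\rm i}m\sigma_2)$. They become $m\sqrt\eta\,G_M$ and
$\sqrt{1+\eta}\,G_A$, respectively. The initial spin has $\sigma_z=-m$, so that
$X_{\rm in}=m\,g_A\beta$. The NC magnetic and axial form factors of the neutron are
$\widetilde G_M^n$ and $-G_A$. Altogether,
\begin{equation}
2F_m=2\left[g_V\sqrt{1+\eta}\,G_A-m\sqrt\eta\,G_M^V\right]
+m\,g_A\beta\left[m\sqrt\eta\,\widetilde G_M^n+\sqrt{1+\eta}\,G_A\right].
\end{equation}
This is $F_m=F_V-mF_A$, with $F_V$ and $F_A$ as in Eqs.~(\ref{eq:FV})
and~(\ref{eq:FA}). As checks, $F_A$ is proportional to the multipole
$M_{0+}^{(-)}$ in Eq.~(14) of Ref.~\cite{BKM94}, and the same steps applied to the
electromagnetic current reproduce the transverse $n\pi^+$ form factor in Eq.~(3.3)
of Ref.~\cite{BIP08}.

\section{Roots of the determinant condition}
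\label{app:gen}

The determinant of the $4\times4$ matrix $d_n(\theta_l)$, for four angles
$0<\theta_l<\pi$, is a polynomial in the real and imaginary parts of the
amplitudes at those angles. To see that it does not vanish identically, take the
four positive semidefinite matrices of rank two with $R={\rm diag}(L,1,1)$,
$b=(\pm1,0,0)$ and $L=1,2$. They give
$\det(R+\xi K)=(L\pm\xi)(1\pm\xi)^2$. These polynomials span all the cubics in
$\xi$, because $(1+\xi)^2$ and $(1-\xi)^2$ have no common root. The $d_n$ are thus
independent, except for amplitudes in a proper algebraic subset.

The amplitude of Eq.~(\ref{eq:delta}) is a very special one, and we treat it
directly. With $f=1+\xi r$ and $g=r+\xi$, Eq.~(\ref{eq:Rdelta}) gives
\begin{eqnarray}
\det(R+\xi K)&=&[\gamma^2(5-y)+\xi r(1+y)]\,(fy+rg)(f+rgy)\nonumber\\
&-&\gamma^2(4-y)(y-1)f^2(f+rgy)-4\gamma^2g^2(fy+rg).
\end{eqnarray}
By Eq.~(\ref{eq:det}) this must equal $\lambda^2(d_0+\xi d_3)$ as a polynomial in
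$y$. Let $\omega=1+\xi^2-\lambda^2$ and $r^2\ne0,1$. The values at $y=-1$ and the
coefficients of $y^3$ give, respectively,
\begin{equation}
(4+10r^2)\,\omega+28\,r\,\xi=0,\qquad \xi\,[\,r\,\omega+(1+r^2)\,\xi\,]=0 .
\end{equation}
A root with $\xi\ne0$ requires $(1-r^2)(2-5r^2)=0$. For $r^2\neq0,\,2/5,\,1$ we
conclude that $\xi=\omega=0$, and therefore $\lambda=\pm1$.

\end{document}
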